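\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Smith theory for torsion-free profinite groups]{Smith theory and the Borsuk--Ulam theorem for torsion-free profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55M35; Secondary 55M20, 55P91, 20E18}

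\begin{document}

\begin{abstract}
For every prime $p$ we construct torsion-free pro-$p$ groups that satisfy Smith's theorem: whenever such a group acts on a compact Hausdorff space that is acyclic mod $p$, the fixed point set is nonempty and acyclic mod $p$. Every countably based torsion-free pro-$p$ group embeds in one of them. It follows that the Borsuk--Ulam conjecture of Baum, D\k{a}browski and Hajac holds for some torsion-free profinite groups. We give a metabelian example and an example with two generators. Thus the recent classification of the compact abelian groups that satisfy the conjecture does not extend to solvable groups. The groups are assembled from finite quotients, one Postnikov section of a homotopy fixed point spectrum at a time.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about fixed points of actions of pro-$p$ groups on compact Hausdorff spaces. If a finite $p$-group acts on such a space, and the space is acyclic for \v{C}ech cohomology mod $p$, then the fixed point set is nonempty and acyclic. The usual proofs of this theorem of Smith start from an element of order $p$ \cite{bre}. We construct groups with no such element for which the theorem still holds.

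Our motivation is a problem about joins. Say that a compact group $G$ has the \emph{Borsuk--Ulam property} if there is no $G$-map $X*G\to X$ for any nonempty compact Hausdorff free $G$-space $X$. Paul Baum, Ludwik D\k{a}browski and Piotr Hajac conjectured that every nontrivial compact group has this property \cite[Conjecture 2.2]{bdh}. A group has it as soon as one of its closed subgroups does. The conjecture holds for groups with torsion \cite{vol,pas}, and for all groups if $X\to X/G$ is required to be locally trivial \cite{cdt}. Alexandru Chirvasitu and Alexander D\k{a}browski recently disproved it in general. They showed that a compact abelian group lacks the Borsuk--Ulam property exactly when it is torsion-free and profinite \cite{cd}.

The identity component of a torsion-free compact group is abelian \cite[Section 1]{cdt}. Hence the conjecture holds for every compact group that is not both torsion-free and profinite, and in each case a closed abelian subgroup is responsible. This leaves the following question. Does the conjecture fail for every torsion-free profinite group? Equivalently, is the Borsuk--Ulam property always detected by an abelian subgroup?

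The answer is no. In Theorem \ref{thm:meta} we construct a torsion-free metabelian pro-$p$ group with the Borsuk--Ulam property. So the criterion of \cite{cd} breaks down already in derived length two. Corollary \ref{cor:two} gives a torsion-free example with two generators. To our knowledge, no torsion-free profinite group with the property was known before.

Theorem \ref{thm:smith} gives groups with a much stronger property. Every countably based torsion-free pro-$p$ group embeds in a torsion-free pro-$p$ group $G$ such that any $G$-map of compact Hausdorff spaces which is an isomorphism in mod $p$ cohomology restricts to such an isomorphism on fixed points. The same is true for every open subgroup of $G$. In particular, every action of $G$ on a contractible compact space has a fixed point. By contrast, \cite{cd} and Lemma \ref{lem:join} show that each closed abelian subgroup of $G$ acts freely on some acyclic compact space.

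The classical obstruction is of no use here, since the mod $p$ Euler class of a character of a torsion-free profinite group is nilpotent (Remark \ref{rem:quillen}). We use Euler classes in stable cohomotopy, and we treat them in the way proposed by Halvard Fausk \cite{fau}. In his theory the homotopy theory of a profinite group is assembled from that of its finite quotients, and a spectrum is replaced by its Postnikov tower, regarded as a pro-spectrum, \emph{before} homotopy fixed points are taken.

That order of operations is what makes the construction possible. For a finite $p$-group, the Segal conjecture shows that the relevant Euler class is nonzero, and it is then nonzero in some Postnikov section (Proposition \ref{pro:finite}). A Postnikov section cannot distinguish spaces with the same mod $p$ homology. This lets us move the obstruction from the finite group to a torsion-free group mapping onto it (Proposition \ref{pro:transport}). We then pass to a larger finite quotient of the torsion-free group and repeat. In the inverse limit all torsion has disappeared, but every obstruction has survived.

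Several ingredients have predecessors. Thomas Bartsch used stable cohomotopy and the Segal conjecture to prove Borsuk--Ulam theorems for finite $p$-groups \cite{bar}. Testing a compact $G$-space against a finite complex whose fundamental group maps to $G$ is an idea of Mladen Bestvina and Robert Edwards, who used tori; see \cite{cdt}. Our way of killing homology by diagonal embeddings is a pro-$p$ relative of the acyclic embeddings in \cite{kt,bdhe}. Alexander Dranishnikov and Michael Levin have used the Sullivan conjecture along a tower of finite $p$-groups to build compact spaces with exotic actions \cite{dl}. They construct the space in stages, whereas we construct the group.

We do not characterize the torsion-free profinite groups with the Borsuk--Ulam property. We also do not know whether the group in Theorem \ref{thm:smith} can be taken finitely generated when the group embedded in it is.

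\subsection{Conventions}
The prime $p$ is fixed. Homology and cohomology have coefficients in $\Fp$. Compact spaces are Hausdorff, and their cohomology is \v{C}ech cohomology. A compact space is \emph{acyclic} if it is nonempty and its reduced cohomology vanishes. Representations are continuous, orthogonal and finite dimensional, so a representation of a profinite group factors through a finite quotient. We write $S(V)$ for the unit sphere of $V$ and $S^V$ for its one-point compactification.

For a spectrum $R$, let $P_nR$ be its $n$-th Postnikov section and $C_0R$ its connective cover. Function spectra are denoted $F(-,-)$. If $Z$ is a based complex, then $Z/p$ is the cofiber of multiplication by $p$ on $\Sigma^\infty Z$. A spectrum is \emph{$p$-finite} if only finitely many of its homotopy groups are nonzero and these are finite $p$-groups.

\section{Euler classes and Postnikov towers}

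We define the obstructions used in the paper and show that they are nonzero for finite $p$-groups.

\subsection{Towers of spectra}
The next lemma is a case of the Whitehead theorem for pro-objects \cite[\S4]{am}. It is used twice.

\begin{lem}\label{lem:tower}
Let $\{R'_k\}\to\{R''_k\}$ be a levelwise map of towers of spectra, and assume that each homotopy group of each term is finite. If the map induces an equivalence of homotopy limits, then
\[
\colim_k H^*(C_0R''_k)\longrightarrow \colim_k H^*(C_0R'_k)
\]
is an isomorphism.
\end{lem}

\begin{proof}
The inverse limit is exact on towers of finite abelian groups. By the Milnor sequence, the kernels and the cokernels of the maps $\pi_iR'_k\to\pi_iR''_k$ form towers with limit zero. A tower of finite groups with limit zero is pro-zero.

Let $D_k$ be the cofiber of $C_0R'_k\to C_0R''_k$. It is connective, and each tower $\{\pi_iD_k\}$ is pro-zero. We have $H^j(D_k)=H^j(P_jD_k)$, and $P_jD_k$ is built naturally from the Eilenberg--Mac\,Lane spectra of $\pi_0D_k,\dots,\pi_jD_k$. The cohomology of each of these vanishes in the colimit over $k$. Hence $\colim_kH^j(D_k)=0$ for all $j$.
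\end{proof}

\subsection{Test data}

\begin{defn}
A \emph{test datum} for a profinite group $G$ is a triple $(V,Z,y)$. Here $V$ is a representation with $V^G=0$, $Z$ is a finite based simplicial complex, and $y\in\widetilde H^j(Z)$ for some $j\geq0$.
\end{defn}

Let $\xi$ be a real vector bundle over a complex $B$, and let $B^{-\xi}$ be the Thom spectrum of $-\xi$. Put
\[
R_n(B,\xi)=F\bigl(B^{-\xi},P_n(Z/p)\bigr).
\]
The zero section of $\xi$ gives a map $B^{-\xi}\to\Sigma^\infty B_+$. The \emph{Euler map} $e\colon\Sigma^\infty Z\to R_n(B,\xi)$ is the adjoint of
\[
B^{-\xi}\wedge Z\to\Sigma^\infty B_+\wedge Z\to\Sigma^\infty Z\to P_n(Z/p).
\]
It lifts to the connective cover, uniquely up to homotopy.

\begin{defn}
The pair $(B,\xi)$ \emph{detects} $y$ if, for some $n$, the class $y$ is in the image of
\[
e^*\colon H^j\bigl(C_0R_n(B,\xi)\bigr)\to\widetilde H^j(Z).
\]
A test datum $(V,Z,y)$ for $G$ is \emph{realized} if there is a compact connected polyhedron $B$ and a homomorphism $\pi=\pi_1B\to G$ such that $B$, with the flat bundle $\xi_V=\widetilde B\times_\pi V$, detects $y$.
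\end{defn}

Let a finite group $J$ act on $V$ and on a complex $M$. Let $B$ be the homotopy orbit space of $M$, and let $\xi_V$ be the bundle associated to $V$. Then $B^{-\xi_V}=(M_+\wedge S^{-V})_{hJ}$, so
\begin{equation}\label{eq:hfp}
R_n(B,\xi_V)\simeq F(M_+,A_n)^{hJ},\qquad A_n=S^V\wedge P_n(Z/p).
\end{equation}
The Euler map is the composite $\Sigma^\infty Z\to A_n^{hJ}\to F(M_+,A_n)^{hJ}$, where the first map is induced by $S^0\subset S^V$. The spectrum $A_n$ is $p$-finite. Hence, if $M$ is a finite complex, each homotopy group of \eqref{eq:hfp} is finite.

\begin{rem}\label{rem:hfp}
In the sense of \cite[Section 11]{fau}, the homotopy fixed points of the action of $G$ on $S^V\wedge Z/p$ form the pro-spectrum
\[
\bigl\{\hocolim_N A_n^{h(G/N)}\bigr\}_n ,
\]
where $N$ runs over the open normal subgroups that act trivially on $V$. A homomorphism $\pi_1B\to G$ gives compatible maps $B\to B(G/N)$, and so a map from the $n$-th term to $R_n(B,\xi_V)$. Realizing a test datum is thus a way to certify that the Euler map survives the colimit over $N$ in one fixed Postnikov section.
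\end{rem}

\subsection{Finite $p$-groups}
We use the Segal conjecture, proved by Gunnar Carlsson \cite{car}, in the following form. If $J$ is a finite $p$-group and $D$ is a finite genuine $J$-spectrum, then $D^J\to D^{hJ}$ is an equivalence after completion at $p$.

\begin{pro}\label{pro:finite}
Let $(V,Z,y)$ be a test datum for a finite $p$-group $J$. Then $(BJ,\xi_V)$ detects $y$.
\end{pro}

\begin{proof}
Regard $D=S^V\wedge Z/p$ as a genuine $J$-spectrum, and put $R=D^J$. The equivariant homotopy groups of a finite $J$-spectrum are finitely generated, so each homotopy group of $R$ is finite. Both $D^J$ and $D^{hJ}$ are cofibers of multiplication by $p$, and hence are $p$-complete. The Segal conjecture gives
\[
R\simeq D^{hJ}\simeq\holim_n A_n^{hJ}.
\]

The inclusion $S^0\subset S^V$ gives a map $e\colon\Sigma^\infty Z\to R$ through which all the Euler maps factor. Since $V^J=0$, the geometric fixed points of $D$ are $Z/p$. The composite $\Sigma^\infty Z\to R\to Z/p$ is the canonical map, which is surjective in mod $p$ cohomology. Thus $y=e^*y'$ for some $y'\in H^j(C_0R)$.

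Apply Lemma \ref{lem:tower} to the map from the constant tower $R$ to the tower $\{A_n^{hJ}\}$. It shows that $y'$ comes from $H^j(C_0(A_n^{hJ}))$ for some $n$.
\end{proof}

\section{Actions on compact spaces}

In this section we show that realized test data control fixed point sets. The group $G$ is profinite. Two standard facts about compact spaces are recalled in the appendix.

\subsection{The obstruction}
Note that $(S^V\wedge Z)^G=Z$ when $V^G=0$.

\begin{pro}\label{pro:obstruction}
Let $(V,Z,y)$ be a realized test datum for $G$, and let $X$ be an acyclic compact based $G$-space. Let $\phi\colon X\to S^V\wedge Z$ be a based $G$-map, and let $\theta\colon X^G\to Z$ be its restriction to fixed points. Then $\theta^*y=0$.
\end{pro}

\begin{proof}
Choose $B$, $\pi\to G$ and $n$ that realize the datum, and write $\xi=\xi_V$. Choose a bundle $\eta$ and an isomorphism $\eta\oplus\xi\cong B\times\R^s$. Then $B^{-\xi}=\Sigma^{-s}B^\eta$. With $K=\Omega^\infty\Sigma^sP_n(Z/p)$ we have
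\[
\Omega^\infty R_n(B,\xi)=\Map_*(B^\eta,K).
\]

The space $E=\widetilde B\times_\pi X$ is compact, and is a bundle over $B$ with fiber $X$. Let $E^\eta$ be the Thom space of the pullback of $\eta$ to $E$. Each point inverse of $E^\eta\to B^\eta$ is a copy of $X$ or a point. By the Vietoris--Begle theorem \cite[6.9.15]{spa}, this map is an isomorphism in cohomology. The base point of $X$ gives a section of it, and the quotient $Y=E^\eta/B^\eta$ is therefore acyclic.

Applying $\phi$ in each fiber gives the first map in the composite
\[
Y\to B^{\eta\oplus\xi}\wedge Z=B_+\wedge S^s\wedge Z\to S^s\wedge Z\to K .
\]
The composite is null-homotopic by Lemma \ref{lem:null}. Restrict it to the closed subspace $B^\eta\wedge X^G$ of $Y$. There $\phi$ is $\theta$ followed by the zero section. So the adjoint of the restriction is
\[
X^G\xrightarrow{\ \theta\ }Z\xrightarrow{\ e\ }\Omega^\infty R_n(B,\xi),
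\]
and this map is null-homotopic.

Since $(B,\xi)$ detects $y$, there is a based map from $\Omega^\infty R_n(B,\xi)=\Omega^\infty C_0R_n(B,\xi)$ to $K(\Fp,j)$ whose composite with $e$ represents $y$. Hence $\theta^*y=0$.
\end{proof}

\subsection{The Smith property}

\begin{defn}
The group $G$ has the \emph{Smith property} if, whenever a $G$-map $f\colon X\to X'$ of compact $G$-spaces is an isomorphism in cohomology, so is $f^G\colon X^G\to (X')^G$.
\end{defn}

Taking $X'$ to be a point shows that the fixed point set of an acyclic compact $G$-space is then acyclic. In particular it is nonempty.

\begin{pro}\label{pro:smith}
If every test datum for $G$ is realized, then $G$ has the Smith property.
\end{pro}

\begin{proof}
The unreduced mapping cone of $f$ is a compact $G$-space based at the cone point. Its fixed point set is the mapping cone of $f^G$. So it suffices to prove that $\widetilde H^*(X^G)=0$ for every acyclic compact based $G$-space $X$.

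Let $u\in\widetilde H^j(X^G)$. A based map $X^G\to K(\Fp,j)$ representing $u$ has its image in a finite subcomplex $Z$. Thus $u=\theta^*y$ for a based map $\theta\colon X^G\to Z$ and a class $y\in\widetilde H^j(Z)$.

The space $X^G$ is closed in the compact space $X/G$, and $Z$ is a finite complex. Hence $\theta$ extends to a $G$-invariant map on a closed invariant neighborhood $O$ of $X^G$ in $X$. By Lemma \ref{lem:rep}(1) there is a $G$-map $v\colon X\to V$, with $V^G=0$, that has no zero outside the interior of $O$. After scaling we may assume that $|v|\geq1$ there. The map $v$ vanishes on $X^G$ because $V^G=0$.

Identify $S^V$ with the quotient of $V$ by $\{|w|\geq 1\}$. Define $\phi(x)=v(x)\wedge\theta(x)$ for $x\in O$, and let $\phi$ send the rest of $X$ to the base point. This is a based $G$-map $X\to S^V\wedge Z$ that restricts to $\theta$ on fixed points. Proposition \ref{pro:obstruction} gives $u=0$.
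\end{proof}

The relation with joins is the following.

\begin{lem}\label{lem:join}
Let $X$ be a nonempty compact $G$-space with a $G$-map $X*G\to X$. Then some acyclic compact $G$-space admits a $G$-map to $X$.
\end{lem}

\begin{proof}
Let $f\colon X\to X$ be the restriction of the given map. It extends over the cone $X*\{1\}$, so it is zero on reduced cohomology. The inverse limit of $X\xleftarrow{f}X\xleftarrow{f}\cdots$ is a nonempty compact $G$-space. It is acyclic by the continuity of \v{C}ech cohomology.
\end{proof}

\section{From finite groups to torsion-free groups}

We now move the obstruction of Proposition \ref{pro:finite} to a torsion-free group. Throughout the section $\Gamma$ is a torsion-free pro-$p$ group, and $\psi\colon\Gamma\to Q$ is a continuous surjection onto a finite group.

\subsection{The construction}

\begin{con}\label{con:main}
Choose a finitely generated free group $\Lambda$ and a homomorphism $\Lambda\to\Gamma$ whose composite with $\psi$ is surjective. Let $\Lambda_0$ be the kernel of the composite. Let $\widetilde T$ be the Cayley tree of $\Lambda$, and put $T=\widetilde T/\Lambda_0$. This is a finite connected graph with a free action of $Q$.

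For $k\geq0$ put
\[
W_k=\Z/p\times\Z/p^2\times\dots\times\Z/p^k,\qquad Y_k=\Map(W_k,T).
\]
The groups $\Z^k$ and $\Z_p^k$ map onto $W_k$, so they act by translation on functions defined on $W_k$. Define
\[
M_k=(Y_k\times\R^k)/\Z^k .
\]
It is a bundle over the torus $\T^k$ with fiber $Y_k$. The group $Q$ acts freely on $M_k$, through its action on the values of functions, and it acts trivially on $\T^k$. The projection $W_k\to W_{k-1}$ induces the diagonal map $\Delta\colon Y_{k-1}\to Y_k=(Y_{k-1})^{p^k}$. This gives a $Q$-equivariant inclusion $M_{k-1}\to M_k$ covering $\T^{k-1}\subset\T^k$.

Finally, define
\[
\Gamma^{[k]}=\{f\colon W_k\to\Gamma \mid \psi\circ f\text{ is constant}\}\rtimes\Z_p^k ,
\]
and let $\psi^{[k]}\colon\Gamma^{[k]}\to Q$ send $(f,t)$ to the value of $\psi\circ f$.
\end{con}

\begin{lem}\label{lem:groups}
\begin{enumerate}
\item The group $\Gamma^{[k]}$ is a torsion-free pro-$p$ group containing $\Gamma$, and $\psi^{[k]}$ is a homomorphism extending $\psi$. If $\Gamma$ is abelian, then $\Gamma^{[k]}$ is metabelian.
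\item For $J\leq Q$ the space $M_k/J$ is a compact connected polyhedron. There is a homomorphism $\pi_1(M_k/J)\to\Gamma^{[k]}$ whose composite with $\psi^{[k]}$ is the monodromy $\pi_1(M_k/J)\to J$ of the covering $M_k\to M_k/J$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Gamma^{[k]}$ is an extension of $\Z_p^k$ by a closed subgroup of $\Gamma^{W_k}$, and it contains $\Gamma$ as the constant functions. Translation does not change the value of $\psi\circ f$. This proves (1).

Define $\Lambda^{[k]}$ in the same way from $\Lambda\to Q$, with $\Z^k$ in place of $\Z_p^k$. It acts cellularly, properly and cocompactly on the contractible cube complex $\widetilde T^{W_k}\times\R^k$. An element $(f,t)$ that fixes a point has $t=0$, and then $f=1$. So the action is free. The kernel of $\Lambda^{[k]}\to Q$ is $\Lambda_0^{W_k}\rtimes\Z^k$, and its orbit space is $M_k$. Hence $\pi_1(M_k/J)$ is the preimage of $J$ in $\Lambda^{[k]}$. The evident map $\Lambda^{[k]}\to\Gamma^{[k]}$ gives (2).
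\end{proof}

\subsection{Homology}

\begin{lem}\label{lem:homology}
The map $\colim_kH_*(M_k)\to\colim_kH_*(\T^k)$ is an isomorphism.
\end{lem}

\begin{proof}
The Serre spectral sequence of $M_k\to\T^k$ has
\[
E^2_{a,b}=H_a(\Z^k;H_b(Y_k)).
\]
Its bottom row is $H_*(\T^k)$, since $Y_k$ is connected. Sequential colimits are exact. So it suffices to prove that
\begin{equation}\label{eq:E2}
H_a(\Z^{k-1};H_b(Y_{k-1}))\to H_a(\Z^k;H_b(Y_k))
\end{equation}
is zero for $0<b<p^k$.

Let $\sigma$ generate the last factor of $\Z^k$. It permutes the factors of $Y_k=(Y_{k-1})^{p^k}$ cyclically, while $\Z^{k-1}$ acts diagonally. By the K\"unneth theorem,
\[
H_b(Y_k)=\bigoplus_{\beta}H_{\beta_1}(Y_{k-1})\otimes\dots\otimes H_{\beta_{p^k}}(Y_{k-1}),
\]
where $\beta$ runs over the sequences of nonnegative integers with sum $b$. This is a decomposition of $\Z^{k-1}$-modules, and $\sigma$ permutes the summands by rotating $\beta$. As $0<b<p^k$, no such $\beta$ is constant. So the length $r_\beta$ of its orbit under rotation is divisible by $p$.

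Let $\Delta_\beta\colon H_b(Y_{k-1})\to H_b(Y_k)$ be the component of $\Delta_*$ in the summand $\beta$. It is $\Z^{k-1}$-equivariant. Since $\sigma\Delta=\Delta$, we have
\[
\Delta_*=\sum_\beta\ \sum_{i=0}^{r_\beta-1}\sigma^i\Delta_\beta ,
\]
where now $\beta$ runs over representatives of the orbits. The element $\sigma$ of the abelian group $\Z^k$ acts as the identity on $H_a(\Z^k;H_b(Y_k))$. Hence \eqref{eq:E2} equals $\sum_\beta r_\beta(\Delta_\beta)_*$, which is zero.
\end{proof}

\begin{pro}\label{pro:transport}
Let $J\leq Q$, and let $(V,Z,y)$ be a test datum for $J$. Then $(M_k/J,\xi_V)$ detects $y$ for some $k$.
\end{pro}

\begin{proof}
By Proposition \ref{pro:finite} there is an $n$, and a class $y_1\in H^j(C_0(A_n^{hJ}))$, such that $e^*y_1=y$. Consider the map of towers
\[
R'_k=F(\T^k_+,A_n)^{hJ}\longrightarrow R''_k=F((M_k)_+,A_n)^{hJ}.
\]
Each homotopy group of each term is finite.

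Let $M_\infty$ and $\T^\infty$ be the mapping telescopes of the spaces $M_k$ and $\T^k$. By Lemma \ref{lem:homology} the $J$-map $M_\infty\to\T^\infty$ is an isomorphism in mod $p$ homology. Since $A_n$ is $p$-finite, the map $F(\T^\infty_+,A_n)\to F((M_\infty)_+,A_n)$ is an equivalence. Taking homotopy fixed points shows that our map of towers is an equivalence on homotopy limits.

The group $J$ acts trivially on $\T^k$. So evaluation at the origin gives retractions $R'_k\to A_n^{hJ}$, compatible as $k$ varies. Pull $y_1$ back along them. By Lemma \ref{lem:tower}, for large $k$ the resulting class in $H^j(C_0R'_k)$ is the image of a class $y_2\in H^j(C_0R''_k)$. By \eqref{eq:hfp} we have $R''_k\simeq R_n(M_k/J,\xi_V)$, and its Euler map is the composite
\[
\Sigma^\infty Z\to A_n^{hJ}\to R'_k\to R''_k .
\]
Therefore $e^*y_2=y$.
\end{proof}

\section{The groups}

We assemble the groups of the previous section in two ways. The first realizes all test data. The second realizes just enough of them for the Borsuk--Ulam property, and gives a metabelian group.

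\subsection{Groups with the Smith property}

\begin{lem}\label{lem:torsion}
Let $\Gamma$ be a torsion-free profinite group, and let $N_0$ be an open normal subgroup. For every sufficiently small open normal subgroup $N\leq N_0$, each element of order $p$ in $\Gamma/N$ lies in $N_0/N$.
\end{lem}

\begin{proof}
The closed sets $\{g\in\Gamma\setminus N_0\mid g^p\in N\}$ decrease with $N$, and their intersection is empty. By compactness one of them is empty.
\end{proof}

\begin{thm}\label{thm:smith}
Let $\Gamma_0$ be a countably based torsion-free pro-$p$ group. Then $\Gamma_0$ embeds as a closed subgroup of a countably based torsion-free pro-$p$ group $G$ all of whose open subgroups have the Smith property.
\end{thm}

\begin{proof}
Choose open normal subgroups $N_1\geq N_2\geq\cdots$ of $\Gamma_0$ with trivial intersection, and put $Q_1=\Gamma_0/N_1$. We construct torsion-free pro-$p$ groups $\Gamma_0\leq\Gamma_1\leq\cdots$ and surjections $Q_1\leftarrow Q_2\leftarrow\cdots$, with $Q_k$ a finite quotient of $\Gamma_{k-1}$.

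A \emph{task of level $i$} is a subgroup $J\leq Q_i$ together with a test datum for $J$. Up to isomorphism there are countably many tasks of each level. We list them as soon as $Q_i$ has been defined. Fix a surjection $k\mapsto(i(k),l(k))$ from the positive integers to the pairs of positive integers, with $i(k)\leq k$.

Suppose that $\Gamma_{k-1}\to Q_k$ has been constructed. Take the $l(k)$-th task of level $i(k)$. Let $J_k\leq Q_k$ be the preimage of its subgroup, and regard its test datum as one for $J_k$. Apply Construction \ref{con:main} to $\Gamma_{k-1}\to Q_k$. By Proposition \ref{pro:transport} there is an $m$ such that $B_k=M_m/J_k$ detects the class in this datum. Put $\Gamma_k=\Gamma_{k-1}^{[m]}$. Lemma \ref{lem:groups} gives an extension $\Gamma_k\to Q_k$ of the given surjection, and a homomorphism $\pi_1B_k\to\Gamma_k$ lifting the monodromy.

Next choose an open normal subgroup $N$ of $\Gamma_k$, contained in the kernel of $\Gamma_k\to Q_k$, such that:
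\begin{enumerate}
\item $N\cap\Gamma_0\leq N_{k+1}$; and
\item every element of order $p$ in $\Gamma_k/N$ maps to $1$ in $Q_k$.
\end{enumerate}
This is possible by Lemma \ref{lem:torsion}. Put $Q_{k+1}=\Gamma_k/N$. This completes the inductive step.

Let $G=\lim_kQ_k$. If $g\in G$ and $g^p=1$, then (2), applied to the image of $g$ in $Q_{k+1}$, shows that $g$ maps to $1$ in $Q_k$ for every $k$. So $G$ is torsion-free.

For fixed $k$, the maps $\Gamma_k\leq\Gamma_{l-1}\to Q_l$ with $l>k$ are compatible. They define a homomorphism $\Gamma_k\to G$, which lifts $\Gamma_k\to Q_k$ when $k\geq 1$. For $k=0$ it is injective by (1).

Let $U\leq G$ be open, and let $(V,Z,y)$ be a test datum for $U$. Choose $i$ such that the kernel of $G\to Q_i$ lies in $U$ and acts trivially on $V$. The image of $U$ in $Q_i$, together with this datum, is a task of level $i$. It was treated at some stage $k$, and $U$ is the preimage of $J_k$ in $G$. The homomorphism $\pi_1B_k\to\Gamma_k\to G$ lifts the monodromy $\pi_1B_k\to J_k$. So it takes values in $U$ and realizes the datum. Proposition \ref{pro:smith}, applied to $U$, completes the proof.
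\end{proof}

\begin{cor}\label{cor:smith}
There is a nontrivial torsion-free pro-$p$ group $G$ with the following properties.
\begin{enumerate}
\item Every action of $G$ on an acyclic compact space has a fixed point.
\item If $X$ is a nonempty compact $G$-space and $X^G=\emptyset$, then there is no $G$-map $X*G\to X$.
\end{enumerate}
In particular, $G$ has the Borsuk--Ulam property.
\end{cor}

\begin{proof}
Take $\Gamma_0=\Z_p$ in Theorem \ref{thm:smith}. Part (1) follows from the Smith property. Part (2) follows from (1) and Lemma \ref{lem:join}.
\end{proof}

\subsection{A metabelian example}
Let $L$ be a nontrivial one-dimensional complex representation of $\Z/p$.

\begin{thm}\label{thm:meta}
There is a countably based torsion-free metabelian pro-$p$ group $G$ with the Borsuk--Ulam property. More precisely, there is a surjection $\chi\colon G\to\Z/p$ such that every acyclic compact $G$-space has a point whose stabilizer is not contained in $\ker\chi$.
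\end{thm}

\begin{proof}
For $j\geq1$ regard $L^{\oplus j}$ as a representation of $\Z/p^j$ through reduction mod $p$. Let $y_0$ generate $\widetilde H^0(S^0)$. Apply Proposition \ref{pro:transport} to the surjection $\Z_p\to\Z/p^j$, the subgroup $J=\Z/p^j$, and the test datum $(L^{\oplus j},S^0,y_0)$. Together with Lemma \ref{lem:groups}, this gives a countably based torsion-free metabelian pro-$p$ group $\Gamma_j$ and a surjection $\psi_j\colon\Gamma_j\to\Z/p^j$, such that the datum is realized for $\Gamma_j$.

Define
\[
G=\Bigl\{(g_j,z_j)_{j\geq1}\in\prod_j\bigl(\Gamma_j\times\Z/p^j\bigr)\ \Bigm|\ z_j=\psi_j(g_j)+z_{j+1}\bmod p^j\ \text{ for all }j\Bigr\},
\]
and put $\chi=z_1$. The defining equations are homomorphisms to abelian groups. So $G$ is a closed subgroup of a product of metabelian groups, and is metabelian. The kernel of the projection $G\to\prod_j\Gamma_j$ is $\lim_j\Z/p^j=\Z_p$. Hence $G$ is torsion-free.

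There is a homomorphism $\Gamma_j\to G$ for each $j$. It sends $g$ to the element with $g_j=g$ and $g_i=1$ for $i\neq j$, and with
\[
z_i=\psi_j(g)\bmod p^i\quad(i\leq j),\qquad z_i=0\quad(i>j).
\]
Its composite with $\chi$ is $\psi_j$ mod $p$. Thus $\chi$ is surjective. Moreover, if $G$ acts on $L$ through $\chi$, then the datum $(L^{\oplus j},S^0,y_0)$ is realized for $G$, for every $j$.

Suppose that $X$ is an acyclic compact $G$-space with all stabilizers in $\ker\chi$. Lemma \ref{lem:rep}(2) gives a $G$-map $X\to S(V)$ with $V=L^{\oplus j}$ for some $j$. Its unreduced suspension is a based $G$-map from an acyclic compact space to $S^V$. On fixed points it is the identity of $S^0$. This contradicts Proposition \ref{pro:obstruction}, and proves the second claim.

A $G$-space that maps to a free $G$-space is free. So the Borsuk--Ulam property follows from Lemma \ref{lem:join}.
\end{proof}

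Zo\'e Chatzidakis proved that every countably based pro-$p$ group $G$ embeds in a pro-$p$ group with two generators in which every element of finite order is conjugate to an element of $G$ \cite{cha}. Applying this to the group above gives the following.

\begin{cor}\label{cor:two}
There is a torsion-free pro-$p$ group with two topological generators that has the Borsuk--Ulam property.
\end{cor}

\begin{proof}
The larger group $G'$ is torsion-free. A free $G'$-space $X$ is a free $G$-space, and a $G'$-map $X*G'\to X$ restricts to a $G$-map $X*G\to X$.
\end{proof}

\begin{rem}\label{rem:quillen}
Mod $p$ Euler classes cannot prove Theorem \ref{thm:meta}. Let $G$ be any torsion-free profinite group with a character $\chi\colon G\to\Z/p$. By Lemma \ref{lem:torsion}, $\chi$ factors through a finite quotient of $G$ on whose elementary abelian $p$-subgroups it vanishes. Quillen's theorem \cite{qui} then shows that the Euler class of $L$ is nilpotent in $H^*(G)$. For the group of Theorem \ref{thm:meta}, on the other hand, the stable cohomotopy Euler class of each $L^{\oplus j}$ is nonzero in some term of the pro-spectrum of Remark \ref{rem:hfp}.
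\end{rem}

\appendix
\section{Compact Hausdorff spaces}

We include proofs of two well-known facts used above.

\begin{lem}\label{lem:rep}
Let $G$ be a profinite group and let $X$ be a compact $G$-space.
\begin{enumerate}
\item If $C\subset X$ is closed and disjoint from $X^G$, then there is a representation $V$ with $V^G=0$ and a $G$-map $X\to V$ with no zero on $C$.
\item If $L$ is a one-dimensional complex representation on which every stabilizer acts trivially, then there is a $G$-map $X\to S(L^{\oplus j})$ for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, and by taking direct sums, it suffices in each case to find a $G$-map to a representation of the stated kind that is nonzero at one given point $x$.

For (1), choose a continuous real function $f$ on $X$ that is not constant on the orbit of $x$. Averaging over a small open normal subgroup $N$ changes $f$ uniformly by a small amount, so we may assume that $f$ is $N$-invariant. Send $x'\in X$ to the function $gN\mapsto f(g^{-1}x')$ on $G/N$, and project orthogonally away from the constant functions.

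For (2), let $\lambda$ be the character of $L$. The function $gx\mapsto\lambda(g)$ is well defined on the orbit of $x$. Extend it to a continuous complex function $f$ on $X$. Then $x'\mapsto\int_G\lambda(g)^{-1}f(gx')\,dg$ is a $G$-map to $L$ with value $1$ at $x$.
\end{proof}

\begin{lem}\label{lem:null}
Let $Y$ be an acyclic compact based space and let $A$ be a $p$-finite spectrum. Then every based map $Y\to\Omega^\infty A$ is null-homotopic.
\end{lem}

\begin{proof}
The spectrum $A$ is built by finitely many extensions from shifts of $H\Fp$. The functor $[Y,\Omega^\infty(-)]_*$ takes fiber sequences to exact sequences. Finally, $[Y,K(\Fp,i)]_*=\widetilde H^i(Y)=0$, because Eilenberg--Mac\,Lane complexes represent \v{C}ech cohomology on compact spaces \cite{hub}.
\end{proof}

\end{document}
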